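\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{case}{Case}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\vr}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ball}{\mathbf{B}}
\newcommand{\ave}{\mathrm{Ave}}

\numberwithin{equation}{section}

\begin{document}

\title[Strictly singular operators]{Strictly singular operators on
non-commutative $L_p$ spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\tau$ be a normal faithful finite trace on a von Neumann algebra, and let
$1<p<\infty$. By a theorem of Oikhberg and Spinu, an operator on $L_p(\tau)$
which is not strictly singular maps a complemented copy of $\ell_p$ or $\ell_2$
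isomorphically onto a complemented subspace. We give a short proof, based on
the uniform smoothness of $L_p(\tau)$. It needs neither the Unconditional
Subsequence Property, assumed in the original statement, nor the structure
theory of subspaces of $L_p(\tau)$. The same argument covers semifinite traces.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

For Banach spaces $X$ and $Y$, let $B(X,Y)$ be the space of bounded linear
operators from $X$ to $Y$, and let $B(X)=B(X,X)$. An operator $T\in B(X,Y)$ is
\emph{strictly singular} if it is bounded below on no infinite dimensional
subspace. The identity of a space $Z$ \emph{factors through} $T$ if $VTU=I_Z$
for some $U\in B(Z,X)$ and $V\in B(Y,Z)$. When $Z$ is infinite dimensional, such
a factorization rules out strict singularity. This note concerns the converse,
for operators on $L_p$ spaces with $1<p<\infty$.

In the commutative setting, the identity of $\ell_p$ or of $\ell_2$ factors
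through every operator on $L_p$ that is not strictly singular. For $p>2$ this
comes from the work of Kadec and Pe{\l}czy\'nski \cite{KP}. The harder range
$p<2$ was settled by L.~Weis \cite{We}.

Now let $\tau$ be a normal faithful semifinite trace on a von Neumann algebra
$\A$. The space $L_p(\tau)$ consists of the $\tau$-measurable operators $x$ for
which $\|x\|_p=\tau(|x|^p)^{1/p}$ is finite (see \cite{FK,PX}). It is reflexive,
and its dual is $L_{p'}(\tau)$, where $1/p+1/p'=1$, under the pairing
$\langle x,y\rangle=\tau(xy)$.

T.~Oikhberg and E.~Spinu \cite[Theorem 2.6]{OS} extended Weis's theorem to
$L_p(\tau)$ with $\tau$ finite. They assumed the Unconditional Subsequence
Property (USP): every seminormalized weakly null sequence has an unconditional
subsequence. Their proof combines the USP and cotype $2$ with two results of
Raynaud and Xu \cite{RX}, namely the non-commutative Kadec--Pe{\l}czy\'nski
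dichotomy and the description of subspaces containing $\ell_p$ in terms of
equiintegrability. Recently, J.~Huang and Y.~Zhu \cite{HZ} used martingale
transforms to show that the USP always holds. Thus \cite{OS} and \cite{HZ}
together give the theorem for all finite traces.

Our purpose is to prove this theorem directly. Beyond the basics of
non-commutative integration, we quote only the classical smoothness inequality
\eqref{eq:smooth}. No unconditional sequences, or even basic sequences, have to
be constructed. We work with upper estimates for sequences and for their norming
functionals, and both projections come from a single factorization.

Two intermediate steps have known commutative versions, recorded by Johnson and
Schechtman \cite{JS} (see also \cite[Section 6]{MT}). An operator on $L_p$,
$p>2$, which fixes no copy of $\ell_2$ is compact as a map into $L_2$. An
operator on $L_p$, $p<2$, which fixes no copy of $\ell_p$ sends the unit ball
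arbitrarily close to bounded subsets of $L_2$. In \cite{JS} these facts rest on
the Kadec--Pe{\l}czy\'nski dichotomy and the unconditionality of the Haar basis.
Here both follow from Lemmas \ref{l:upper} and \ref{l:factor}.

Section \ref{s:finite} contains the whole proof of the theorem of Oikhberg and
Spinu, without the USP hypothesis (Theorem \ref{t:main}). In Section
\ref{s:semifinite} we observe that, after a change in one lemma, the proof works
for every semifinite trace (Theorem \ref{t:semifinite}).

We abbreviate $L_p(\tau)$ to $L_p$, and write $\ball(X)$ for the closed unit ball
of $X$. The Hilbert space adjoint of $x\in L_p$ is $x^\star$, while $T^*$ is the
Banach space adjoint of $T$. For a projection $e$, we put $e^\perp=\one-e$. The
average over all choices of signs is denoted by $\ave_\pm$. A sequence $(x_n)$
has an \emph{upper $r$-estimate}, with constant $C$, if
$\|\sum_n\alpha_nx_n\|\leq C(\sum_n|\alpha_n|^r)^{1/r}$ for all finitely
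supported sequences of scalars. This property passes to subsequences and to
images under bounded operators. For $r>1$, it makes $(x_n)$ weakly null.

\section{Non-commutative $L_p$: finite traces}\label{s:finite}

In this section $\tau$ is finite, and normalized by $\tau(\one)=1$. Then
$\|x\|_p\leq\|x\|_q$ whenever $p\leq q$. We begin with two lemmas on sequences,
and then turn to operators.

\subsection{Upper estimates}

Let $1<p<\infty$, $r=\min\{p,2\}$, and $K=\max\{1,p-1\}$. For any trace, finite
or not,
\begin{equation}\label{eq:smooth}
\|x+y\|_p^r+\|x-y\|_p^r\leq2\|x\|_p^r+2K\|y\|_p^r\qquad(x,y\in L_p).
\end{equation}
For $p\leq2$ this is Clarkson's inequality, obtained by interpolating between
$p=1$ and $p=2$. For $p>2$ it expresses the $2$-uniform smoothness of $L_p$. Both
cases are in \cite[Section 5]{PX}. The constant $p-1$, whose value plays no role
here, is from \cite[Theorem 2]{RiX}. By induction, \eqref{eq:smooth} gives
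$\ave_\pm\|\sum_n\pm x_n\|_p^p\leq\sum_n\|x_n\|_p^p$ for $p\leq2$, and so
\begin{equation}\label{eq:type}
\ave_\pm\Big\|\sum_{n=1}^N\pm x_n\Big\|_p\leq N^{1/p}\max_n\|x_n\|_p
\qquad(1<p\leq2).
\end{equation}

The first part of the next lemma is proved by a standard gliding hump argument,
going back to Banach and Saks \cite{BS}. (For $p<2$, it is deduced from the USP
in \cite{HZ}.) The second part is the easy upper half of the disjointification
method of \cite{KP}.

\begin{lemma}\label{l:upper}
Let $(x_n)$ be a bounded sequence in $L_p$, $1<p<\infty$.
\begin{enumerate}
\item
If $(x_n)$ is weakly null, then it has a subsequence with an upper
$\min\{p,2\}$-estimate.
\item
If $p\geq2$ and $\|x_n\|_2\to0$, then it has a subsequence with an upper
$p$-estimate.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $\|x_n\|_p\leq1$, and let $r$ be the exponent of the desired estimate. We
first find $C$ such that, for every $x\in L_p$ and every scalar $\alpha$,
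\begin{equation}\label{eq:asympt}
\limsup_n\|x+\alpha x_n\|_p^r\leq\|x\|_p^r+C|\alpha|^r .
\end{equation}

In (1), weak lower semicontinuity of the norm gives
$\liminf_n\|x-\alpha x_n\|_p\geq\|x\|_p$. Hence \eqref{eq:smooth} implies
\eqref{eq:asympt}, with $C=2K$.

In (2), we may assume by density that $x\in\A$. Choose positive numbers $t_n\to0$
with $\|x_n\|_2/t_n\to0$, and let $e_n=\chi_{[0,t_n]}(|x_n^\star|)$ and
$f_n=\chi_{[0,t_n]}(|x_n|)$. Then $\|e_nx_n\|_\infty$ and $\|x_nf_n\|_\infty$
are at most $t_n$. By Chebyshev's inequality, $\tau(e_n^\perp)$ and
$\tau(f_n^\perp)$ tend to $0$. Therefore
\begin{equation}\label{eq:disjoint}
\|x-e_nxf_n\|_p\to0\quad\text{and}\quad\|x_n-e_n^\perp x_nf_n^\perp\|_p\to0 .
\end{equation}
The operators $a=e_nxf_n$ and $b=\alpha e_n^\perp x_nf_n^\perp$ have orthogonal
left supports and orthogonal right supports. Thus
$\|a+b\|_p^p=\|a\|_p^p+\|b\|_p^p\leq\|x\|_p^p+|\alpha|^p$, and
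\eqref{eq:asympt} holds with $C=1$.

Now select $n_1<n_2<\ldots$ one at a time, so that
$$
\Big\|\sum_{j\leq k}\alpha_jx_{n_j}\Big\|_p^r\leq
\Big\|\sum_{j<k}\alpha_jx_{n_j}\Big\|_p^r+C|\alpha_k|^r+2^{-k}
\quad\text{whenever }\max_{j\leq k}|\alpha_j|\leq1 .
$$
Every large enough $n_k$ will do. Indeed, \eqref{eq:asympt} gives this for each
fixed $(\alpha_1,\ldots,\alpha_k)$, these tuples form a compact set, and the
left side is Lipschitz on that set, uniformly in $n_k$. Summing over $k$, we get
$\|\sum_j\alpha_jx_{n_j}\|_p^r\leq C+1$ whenever $\sum_j|\alpha_j|^r\leq1$.
\end{proof}

The following device is well known. It is used in \cite{OS}, and in \cite{JS} it
is credited to Pe{\l}czy\'nski.

\begin{lemma}\label{l:norming}
Suppose $(u_n)\subset L_p$ is weakly null, but not norm null. After passing to a
subsequence, one can find a weakly null sequence $(y_n)\subset L_{p'}$ with
$\langle u_n,y_n\rangle=1$ for all $n$.
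\end{lemma}

\begin{proof}
We may assume $\inf_n\|u_n\|_p>0$. Pick a bounded sequence $(w_n)\subset L_{p'}$
with $\langle u_n,w_n\rangle=1$. Along a subsequence, it has a weak limit $w$.
Since $\langle u_n,w_n-w\rangle\to1$, we can take
$y_n=(w_n-w)/\langle u_n,w_n-w\rangle$ for large $n$.
\end{proof}

\subsection{Operators which are not strictly singular}

We can now state the main theorem.

\begin{theorem}\label{t:main}
Let $\tau$ be a normal faithful finite trace on a von Neumann algebra, let
$1<p<\infty$, and let $T\in B(L_p(\tau))$. Then each of these conditions implies
the other two:
\begin{enumerate}
\item
$T$ is not strictly singular.
\item
$T$ is an isomorphism on a subspace $E$, isomorphic to $\ell_p$ or to $\ell_2$,
such that $E$ and $T(E)$ are complemented in $L_p(\tau)$.
\item
The identity of $\ell_p$, or that of $\ell_2$, factors through $T$.
\end{enumerate}
\end{theorem}

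Obviously (2) implies (1). To see that (3) implies (2), suppose
$VTU=I_{\ell_r}$, and put $E=U(\ell_r)$. Having left inverses, $U$ and $TU$ are
isomorphic embeddings. Moreover, $UVT$ and $TUV$ are projections onto $E$ and
$T(E)$, respectively. For the remaining implication we need a way to produce
factorizations.

\begin{lemma}\label{l:factor}
Let $Z$ be a Banach space, $2\leq s<\infty$, and $R\in B(Z,L_s)$. If
$(x_n)\subset Z$ has an upper $s$-estimate, and $(Rx_n)$ is not norm null, then
the identity of $\ell_s$ factors through $R$.
\end{lemma}

\begin{proof}
Pass to a subsequence, and take $(y_n)\subset L_{s'}$ as in Lemma
\ref{l:norming}, with $\langle Rx_n,y_n\rangle=1$. As $s'\leq2$, Lemma
\ref{l:upper}(1) lets us assume that $(y_n)$ has an upper $s'$-estimate. Both
$(Rx_n)$ and $(y_n)$ are weakly null, so we can also arrange that
$|\langle Rx_k,y_j\rangle|+|\langle Rx_j,y_k\rangle|<4^{-k}$ for $j<k$. By the two
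upper estimates, the operators
$$
U:\ell_s\to Z:(\alpha_n)\mapsto\sum_n\alpha_nx_n,\qquad
V:L_s\to\ell_s:u\mapsto(\langle u,y_n\rangle)_n
$$
are bounded. Furthermore,
$\|VRU-I\|\leq\sum_{j\neq k}|\langle Rx_k,y_j\rangle|<1$. Hence $VRU$ is
invertible, and $(VRU)^{-1}V\cdot R\cdot U=I_{\ell_s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We show that (1) fails if (3) does. Let $q=\max\{p,p'\}$, and let $J:L_q\to L_2$
be the inclusion map. Put $S=T$ if $p\geq2$, and $S=T^*$ if $p<2$. Then
$S\in B(L_q)$. Factorizations pass to adjoints, so neither $I_{\ell_2}$ nor
$I_{\ell_q}$ factors through $S$. This has two consequences for a sequence
$(y_n)\subset L_q$.
\begin{itemize}
\item[(A)]
If $(y_n)$ is weakly null, then some subsequence of $(Sy_n)$ has an upper
$q$-estimate.
\item[(B)]
If $(y_n)$ has an upper $q$-estimate, then $\|Sy_n\|_q\to0$.
\end{itemize}
Here (B) is Lemma \ref{l:factor} with $R=S$ and $s=q$. For (A), use Lemma
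\ref{l:upper}(1) to pass to a subsequence of $(y_n)$ with an upper $2$-estimate.
Lemma \ref{l:factor}, with $R=JS$ and $s=2$, shows that $\|JSy_n\|_2\to0$. Now
apply Lemma \ref{l:upper}(2).

Assume now that $T$ is bounded below on an infinite dimensional closed subspace
$X$. After scaling, $\|x\|_p\leq\|Tx\|_p$ for all $x\in X$. Being reflexive, $X$
contains a normalized weakly null sequence $(x_n)$.

\begin{case}
Let $p\geq2$. By (A), we may assume that $(Tx_n)$ has an upper $p$-estimate. Then
so does $(x_n)$, and (B) gives $\|Tx_n\|_p\to0$. This is impossible, as
$\|Tx_n\|_p\geq1$.
\end{case}

\begin{case}
Let $p<2$. Passing to a subsequence, use Lemma \ref{l:norming} to find a weakly
null sequence $(y_n)\subset L_q$ with
$\langle x_n,Sy_n\rangle=\langle Tx_n,y_n\rangle=1$. By (A), we may assume that
$(Sy_n)$ has an upper $q$-estimate, with a constant $C$. Using the same signs in
both sums, we obtain, for every $N$,
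\begin{equation}\label{eq:lower}
N=\ave_\pm\Big\langle\sum_{n=1}^N\pm x_n,\sum_{n=1}^N\pm Sy_n\Big\rangle
\leq CN^{1/q}\,\ave_\pm\Big\|\sum_{n=1}^N\pm Tx_n\Big\|_p .
\end{equation}

Set $\vr=1/(2C)$. There exists $M$ such that
\begin{equation}\label{eq:split}
\|Sv\|_q\leq\vr\|v\|_q+M\|Jv\|_2\qquad(v\in L_q).
\end{equation}
Otherwise, there would be unit vectors $v_k\in L_q$ with
$\|Sv_k\|_q>\vr+k\|Jv_k\|_2$. Then $\|Jv_k\|_2\to0$, so a subsequence of $(v_k)$
would have an upper $q$-estimate by Lemma \ref{l:upper}(2), contrary to (B).

The right side of \eqref{eq:split} is the supremum of
$\mathrm{Re}\,\langle u,v\rangle$ over $u$ in the weakly compact convex set
$\vr\ball(L_p)+MJ^*(\ball(L_2))$. Since
$|\langle Tx_n,v\rangle|\leq\|Sv\|_q$, the Hahn--Banach theorem places every
$Tx_n$ in this set. That is, $Tx_n=a_n+J^*b_n$, with $\|a_n\|_p\leq\vr$ and
$\|b_n\|_2\leq M$. Apply \eqref{eq:type} to $(a_n)$ in $L_p$, and to $(b_n)$ in
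$L_2$. As $\|J^*\|\leq1$, \eqref{eq:lower} yields
$$
N\leq CN^{1/q}\big(\vr N^{1/p}+MN^{1/2}\big)=\frac N2+CMN^{1/q+1/2}.
$$
Since $q>2$, this is false for large $N$.
\end{case}

In both cases we have reached a contradiction, so $T$ is strictly singular.
\end{proof}

\begin{remark}\label{r:products}
Two further results of \cite{OS} on $L_p(\tau)$ can be read off from this proof.
Condition (3) is self-dual, so $T$ is strictly singular exactly when $T^*$ is.
Also, if $S_1,S_2\in B(L_q)$ are strictly singular and $q\geq2$, then (A) for
$S_1$ and (B) for $S_2$ show that $S_2S_1$ is compact. By duality, the same holds
on $L_p$ for $p<2$.
\end{remark}

\section{Non-commutative $L_p$: semifinite traces}\label{s:semifinite}

The finiteness of $\tau$ was used only to supply a contraction $J$, from $L_q$
into an $L_2$ space, for which Lemma \ref{l:upper}(2) holds. Such a map is easy
to find in general. This gives a common proof for finite traces and for the
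Schatten classes with $1<p<\infty$, which are treated separately in \cite{OS}.

\begin{theorem}\label{t:semifinite}
Theorem \ref{t:main} holds for every normal faithful semifinite trace $\tau$.
\end{theorem}

\begin{proof}
Only $(1)\Rightarrow(3)$ needs attention. Let $T$ be bounded below on a separable
infinite dimensional subspace $X$. The left and right supports of an element of
$L_p$ are suprema of sequences of projections of finite trace. Hence there are
non-zero projections $g_1\leq g_2\leq\ldots$ of finite trace, with supremum $g$,
such that $X$ and $T(X)$ lie in $gL_pg$. The operator $x\mapsto g(Tx)g$ on
$gL_pg$ is bounded below on $X$, and any identity factoring through it also
factors through $T$. Replacing $\A$ by $g\A g$, we may assume that $g=\one$.

Let $q=\max\{p,p'\}$ and $c_k=2^{-k}\tau(g_k)^{1/q-1/2}$. By H\"older's
inequality,
$$
Jx=(c_kg_kx,\;c_kxg_k)_{k\geq1}
$$
defines a contraction from $L_q$ into the $\ell_2$-sum of countably many copies of
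$L_2$, which is again an $L_2$ space. It remains to prove Lemma \ref{l:upper}(2)
in $L_q$, under the hypothesis $\|Jx_n\|_2\to0$.

In checking \eqref{eq:asympt}, we may assume by density that $x\in h\A h$, where
$h=g_k$ for some $k$. Choose positive numbers $t_n\to0$ with
$(\|hx_n\|_2+\|x_nh\|_2)/t_n\to0$, and let
$$
e_n=h-\chi_{(t_n,\infty)}(|x_n^\star h|),\qquad
f_n=h-\chi_{(t_n,\infty)}(|x_nh|).
$$
These are subprojections of $h$, and $\tau(h-e_n)$ and $\tau(h-f_n)$ tend to $0$.
Moreover, $\|e_nx_n\|_q$ and $\|x_nf_n\|_q$ are at most $t_n\tau(h)^{1/q}$. Thus
\eqref{eq:disjoint} holds in $L_q$. The rest of the proof of Lemma \ref{l:upper}
applies unchanged, and so does the proof of Theorem \ref{t:main}.
\end{proof}

\end{document}
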